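# Space Lower Bounds for Itemset Frequency Sketches by a Volume Argument

Claude

*Autonomous unpublished manuscript*

## Abstract

An itemset frequency sketch summarizes a binary database with $d$ columns so that the frequency of every set of $k$ columns can be estimated to within $\pm\epsilon$. Liberty, Mitzenmacher, Thaler, and Ullman proved that a uniform sample of rows is the smallest such summary, up to an iterated-logarithmic factor. Their proof uses the spectral theory of row products of random matrices, LP decoding, and two layers of error-correcting codes. We give a short, self-contained proof that uses none of these tools. The databases that can share a summary correspond to integer points in a rotated $\ell_1$ ball, and the volume of the ball bounds their number. The argument also removes the iterated logarithm and gives the tight bound $\Omega(kd\log(d/k)/\epsilon^2)$.

## 1 Introduction

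Many data mining tasks begin by asking how often a group of attributes occurs together. The input is a database $\mathcal D\in(\{0,1\}^d)^n$ with $n$ rows and $d$ columns. An *itemset* is a set $T$ of columns. A row *contains* $T$ if it equals 1 throughout $T$, and the *frequency* $f_T(\mathcal D)$ is the fraction of rows that contain $T$.

A random sample of rows, occupying $O(\epsilon^{-2}d\log\binom dk)$ bits, determines the frequency of every itemset of size $k$ to within $\pm\epsilon$. The main theorem of Liberty, Mitzenmacher, Thaler, and Ullman [LMTU16, Theorem 16], henceforth LMTU, says that no summary does much better. For constants $c\ge2$ and $q\ge1$, if $k\ge c+1$ and $1/\epsilon^2\le d^{c-1}/\log_{(q)}(1/\epsilon^2)$, then

$$\Omega\!\left(\frac{kd\log(d/k)}{\epsilon^2\log_{(q)}(1/\epsilon)}\right)$$

bits are necessary. Here $\log_{(q)}$ is the $q$-fold iterated logarithm.

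We give an elementary proof of this theorem, with the iterated logarithms removed from both the hypothesis and the conclusion (Theorem 5). We also recover its two companions, for threshold queries and for single queries.

### 1.1 Motivation

The difficult part of the theorem is the factor $1/\epsilon^2$. LMTU obtain it by reconstructing the database from the sketch, in four stages.

1. Rudelson's theorem [Rud12] shows that a row product of random matrices has a large least singular value and that its range is a Euclidean section.
2. De's analysis of LP decoding [De12], which builds on [KRSU10], uses these properties to recover most of a column from mostly accurate answers.
3. An error-correcting code turns approximate recovery of most columns into exact recovery of a message.
4. An amplification step combines many such instances, using two applications of Markov's inequality and a second code.

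The first stage alone is a substantial piece of random matrix theory. A space lower bound, however, does not require reconstruction. It is enough to show that one summary cannot serve too many databases, and this follows from a three-line volume estimate.

### 1.2 Other Prior Work

Price [Pri14] gave a short proof of an $\Omega(\epsilon^{-1}d\log(\epsilon d))$ bound for threshold queries, valid already for $k=2$. It does not give a quadratic dependence on $1/\epsilon$.

A footnote in [LMTU16], credited to a reviewer, observes that the iterated logarithm can be removed when $\epsilon>1/\sqrt d$. That route applies the amplification step to a communication lower bound of Van Gucht, Williams, Woodruff, and Zhang [VWWZ15]. We know of no earlier proof of the tight bound over the whole range $1/\epsilon^2\le d^{c-1}$.

**Related Work by Chierichetti et al. [CGK+26].** The closest earlier simplification is an elementary probabilistic packing argument of Chierichetti, Giacchini, Kumar, Panconesi, Tani, and Tomkins. It proves an $\Omega(d^2)$ bound when $\epsilon$ is constant and itemsets of all sizes may be queried. Like ours, it counts databases and does not decode them. It does not treat the dependence on $\epsilon$ or on $k$, for which that paper relies on [LMTU16].

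### 1.3 Notation and Problem Statements

Logarithms are base 2, and $[v]=\{1,\dots,v\}$. A *$k$-itemset* is an itemset of size $k$. We abbreviate

$$L=k\log(d/k).$$

We use the model of [LMTU16]. A sketch consists of a randomized algorithm $\mathcal S$, which maps a database to a *summary* of $|\mathcal S|$ bits, and a deterministic procedure $\mathcal Q$, which maps a summary and a $k$-itemset to an answer.

**Definition 1 (For-All indicator sketches).** A summary is *correct* for $\mathcal D$ if $\mathcal Q$ answers 1 on every $k$-itemset with $f_T(\mathcal D)>\epsilon$ and 0 on every $k$-itemset with $f_T(\mathcal D)<\epsilon/2$. For every $\mathcal D$, the summary $\mathcal S(\mathcal D)$ must be correct with probability at least $1-\delta$.

**Definition 2 (For-All estimator sketches).** The requirement is the same, but a summary is now *correct* for $\mathcal D$ if the answer on every $k$-itemset $T$ is within $\epsilon$ of $f_T(\mathcal D)$.

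**Definition 3 (For-Each estimator sketches).** For every $\mathcal D$ and each fixed $k$-itemset $T$, the answer must be within $\epsilon$ of $f_T(\mathcal D)$ with probability at least $1-\delta$.

### 1.4 Techniques

We store a vector $y\in\{0,\dots,16\}^N$ in the database in unary, where $N=\Theta(dL/\epsilon^2)$. The other columns are fixed and explicit. They are chosen so that two vectors sharing a correct summary satisfy $\|U(y-y')\|_1\le N$, where $U$ is an orthogonal matrix made of Hadamard blocks. By volume, at most $(3e)^N$ integer vectors are this close to a given one. Since $17>2\cdot 3e$, there must be at least $2^N$ summaries.

The ingredients have earlier sources.

- The use of a shattered set to gain the factor $L$ is from [LMTU16], who were inspired by Bun, Ullman, and Vadhan [BUV14].
- Bounding an $\ell_1$ distance by querying the positive and negative coordinates goes back to Dinur and Nissim [DN03], and it also appears in [LMTU16].
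- Dwork and Yekhanin [DY08] used Hadamard queries for reconstruction, and Barak et al. [BCD+07] exploited the relation between parities and marginals.
- Hardt and Talwar [HT10] proved volume lower bounds in differential privacy. Nikolov [Nik22, Section 7.2] built packings from Hadamard matrices to prove privacy lower bounds for constant-width marginals.
- Our volume estimate is a form of the classical fact that the $\ell_1$ ball has bounded volume ratio, as used by Szarek [Sza78].

Our contribution is to observe that, over a constant alphabet of sufficient size, this volume estimate replaces the entire reconstruction argument. It requires only orthogonality of $U$, so no random matrix is needed.

## 2 Naïve upper bounds

Storing the database takes $nd$ bits. For constant $\delta$, Chernoff and union bounds show that row sampling gives [LMTU16, Lemma 9]:

- a For-All indicator sketch with $O(\epsilon^{-1}\log\binom dk)$ rows;
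- a For-All estimator sketch with $O(\epsilon^{-2}\log\binom dk)$ rows;
- a For-Each estimator sketch with $O(\epsilon^{-2})$ rows.

Each row costs $d$ bits. If $k\le\alpha d$ for a constant $\alpha<1$, then $\log\binom dk\le k\log(ed/k)=O(L)$. These sketches serve only as benchmarks for the lower bounds.

## 3 Lower Bounds

### 3.1 Overview of the Lower Bounds

Implied constants depend only on the constants fixed in each statement. We may assume that $d$ is large in terms of those constants. Indeed, for bounded $d$ each claimed bound is a constant, and one bit is needed to tell the all-zeros database from the all-ones database.

**Indicator sketches.** The first result is Theorem 15 of [LMTU16]. It is a warm-up, and the main theorem does not depend on it.

**Theorem 4.** *Fix $C>0$. Let $k\ge3$, $\delta<1$, and $16\le 1/\epsilon\le C\binom{\lceil d/3\rceil}{\lfloor (k-1)/2\rfloor}$. For every $n\ge L/\epsilon$, every For-All indicator sketch has $|\mathcal S|=\Omega(kd\log(d/k)/\epsilon)$.*

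**Estimator sketches.** The next two results strengthen Theorems 16 and 17 of [LMTU16].

**Theorem 5 (main theorem).** *Fix an integer $c\ge2$ and a real $\alpha<1$. Let $c+1\le k\le\alpha d$, $\epsilon\le1/128$, $1/\epsilon^2\le d^{c-1}$, and $\delta<1$. For every $n\ge L/\epsilon^2$, every For-All estimator sketch has*

$$|\mathcal S|=\Omega\!\left(\frac{kd\log(d/k)}{\epsilon^2}\right).$$

**Theorem 6.** *Under the hypotheses of Theorem 5, with $\delta<1/2$ a fixed constant, every For-Each estimator sketch has $|\mathcal S|=\Omega(d/\epsilon^2)$.*

All three bounds match row sampling up to a constant factor.

**Comparison to the statement of LMTU.** Theorem 5 has a stronger conclusion and allows smaller $\epsilon$. It also needs fewer rows: LMTU assume $n>d\log(d/k)\log_{(q)}(1/\epsilon^2)/\epsilon^2$. Our threshold on $n$ is optimal up to a constant factor, since $nd$ bits always suffice.

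The conditions $k\le\alpha d$ and $\epsilon\le1/128$ make explicit two assumptions that are implicit, in stronger form, in [LMTU16]. The proof there places $k-c$ items in half of the columns. It also reconstructs from answers with error larger than $100\epsilon$, which requires $\epsilon<1/200$. (Similarly, the indicator proof there takes $\epsilon\le1/50$.) Appendix A shows that the bound is false without conditions of this kind.

### 3.2 Common Ingredients

**Counting.** Since $\delta<1$ and $\mathcal Q$ is deterministic, a For-All sketch has at least one correct summary for every database. Consider a family $(\mathcal D_y)_{y\in Y}$ in which each summary is correct for at most $M$ indices $y$. Then

$$2^{|\mathcal S|}\ge |Y|/M. \tag{1}$$

**Padding.** We describe each hard database as a *table* with $n_0\le n$ rows and at most $d$ columns. To obtain an $n\times d$ database, repeat each row $\lfloor n/n_0\rfloor$ times and fill the remaining rows and columns with zeros. If $\#_T$ rows of the table contain the nonempty itemset $T$, then

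$$f_T=\rho\cdot\#_T,\qquad\text{where }\rho=\frac{\lfloor n/n_0\rfloor}{n}\ge\frac1{2n_0}. \tag{2}$$

**Selecting rows.** We use the standard shattered set for conjunctions, as in [LMTU16, Fact 18]. We include the proof, with rounding taken into account.

**Fact 7.** *Let $\beta>0$, and let $k'$ and $w\ge2$ be integers with $\beta k\le k'\le k$ and $\beta(d-k)\le w\le d-k$. There are strings $x_1,\dots,x_v\in\{0,1\}^{k'+w}$, with $\beta L/5\le v\le L$, such that for every $I\subseteq[v]$ some $k'$-itemset $T_I$ is contained in $x_i$ exactly when $i\in I$.*

*Proof.* Let $r=\min\{k',\lfloor w/2\rfloor\}$, $\ell=\lfloor\log(w/r)\rfloor\ge1$, and $v=r\ell$. Split $[v]$ into $r$ blocks of size $\ell$. For each block $B$ and each $Z\subseteq B$, create a column $(B,Z)$ that is 0 on $Z$ and 1 on $[v]\setminus Z$. This uses $r2^\ell\le w$ columns. Make the remaining columns, of which there are at least $k'$, all ones. Let $T_I$ consist of the $r$ columns $(B,B\setminus I)$ and $k'-r$ of the remaining columns.

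To estimate $v$, put $\phi(a,b)=a\log(1+b/a)$. This function is increasing in each argument and homogeneous of degree one, and $\phi(k,d-k)=L$. Hence $v\le\phi(r,w)\le L$ and $\phi(k',w)\ge\beta L$. If $r=k'$, then $\phi(k',w)\le r\log(1+2^{\ell+1})\le3v$. Otherwise $v\ge\lfloor w/2\rfloor\ge w/3$, and $\phi(k',w)\le w\log e\le5v$. ∎

### 3.3 Indicator Sketches: Proof of Theorem 4

The table below is that of LMTU. Counting replaces their decoder and error-correcting code.

*Proof of Theorem 4.* Put $\kappa=\lfloor(k-1)/2\rfloor$. The hypothesis forces $\kappa\le\lceil d/3\rceil$. Apply Fact 7 with $k'=k-1-\kappa\le\kappa+1$ and $w=\lfloor d/7\rfloor$, so that $v=\Theta(L)$. Let

$$m=\min\left\{\left\lfloor\frac1{16\epsilon}\right\rfloor,\binom{\lceil d/3\rceil}{\kappa}\right\}=\Theta(1/\epsilon),$$

and choose distinct $\kappa$-subsets $A_1,\dots,A_m$ of a set of $\lceil d/3\rceil$ new columns.

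Let $N=wvm$, and index $y\in\{0,1\}^N$ by $(j,i,u)\in[w]\times[v]\times[m]$. The table for $y$ has one row for each $(i,u)$. This row consists of $x_i$, the indicator vector of $A_u$, and the $w$ data bits $y(j,i,u)$. There are $vm\le n$ rows and at most $2\lceil d/3\rceil+1+2w\le d$ columns. The $k$-itemset formed by $T_I$, $A_u$, and data column $j$ is contained in exactly $\sum_{i\in I}y(j,i,u)$ rows.

Suppose that one summary is correct for both $y$ and $y'$. Fix $(j,u)$ and take

$$I=\{i: y(j,i,u)=1,\ y'(j,i,u)=0\}.$$

The corresponding itemset has frequency 0 under $y'$, so the answer is 0. Its frequency under $y$ is therefore at most $\epsilon$, and (2) gives $|I|\le2\epsilon vm\le v/8$.

Exchanging $y$ and $y'$ and summing over $(j,u)$, we find that the two vectors differ in at most $N/4$ positions. A Hamming ball of radius $N/4$ has at most $2^{H(1/4)N}\le2^{0.82N}$ points, where $H$ is the binary entropy. By (1), $|\mathcal S|\ge0.18N=\Omega(dL/\epsilon)$. ∎

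## 4 Lower Bound Proofs for Estimator Sketches

### 4.1 The For-All Case: Proof of Theorem 5

#### 4.1.1 Informal Overview of the Proof

In Section 3.3, a query looks at one of $m$ groups of rows. It sees a signal of size $1/m$, so we can afford $m\approx1/\epsilon$ groups. We now add up all the groups with signs taken from a Hadamard matrix. The typical signal grows to $1/\sqrt m$, which allows $m\approx1/\epsilon^2$.

These queries control $y-y'$ in the $\ell_1$ norm of the Hadamard basis. Such a bound does not make $y$ and $y'$ close in Hamming distance, because a dense vector can have a sparse transform. This is the obstacle that Euclidean sections overcome in the reconstruction approach. Volume, however, is unaffected by an orthogonal change of basis.

#### 4.1.2 Proof Details

**Lemma 8.** *For any orthogonal $N\times N$ matrix $U$, at most $(3e)^N$ vectors $z\in\mathbb Z^N$ satisfy $\|Uz\|_1\le N$.*

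*Proof.* For $\xi\in[-\frac12,\frac12)^N$, Cauchy–Schwarz gives $\|U\xi\|_1\le\sqrt N\|\xi\|_2\le N/2$. So the disjoint unit cubes centered at the vectors $z$ lie in $\{x:\|Ux\|_1\le3N/2\}$. This is a rotated $\ell_1$ ball, and its volume is $(3N)^N/N!\le(3e)^N$. ∎

*Proof of Theorem 5.* Let $w=\lfloor(d-k)/3\rfloor=\Omega(d)$. We choose integers $t,b\ge0$, with $t\le c-1$, such that $m=2^{tb}$ satisfies

$$2t\cdot2^b\le w,\qquad 2^{t+7}\epsilon\sqrt m\le1,\qquad m=\Omega(1/\epsilon^2). \tag{3}$$

If $\epsilon>2^{-c-6}$, then $t=b=0$ works. Otherwise take $t=c-1$, and let $b$ be the largest integer satisfying the first two conditions (both hold for $b=0$). By maximality, either $m>(w/(4t))^t=\Omega(d^{c-1})$ or $m>2^{-3t-14}/\epsilon^2$. In both cases the third condition follows.

Apply Fact 7 with this $w$ and with $k'=k-t-1\ge k/(c+1)$. It gives strings $x_1,\dots,x_v$ with $v=\Theta(L)$ and $v\le L$. Put

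$$N=wvm=\Omega(dL/\epsilon^2).$$

We show that $|\mathcal S|\ge N$.

**Definition of $\mathcal D_y$.** Write each $u\in\{0,1\}^{tb}$ as $(u_1,\dots,u_t)$ with $u_h\in\{0,1\}^b$. Let $y\in\{0,\dots,16\}^N$, with coordinates indexed by $(j,i,u)\in[w]\times[v]\times\{0,1\}^{tb}$. The table for $y$ has one row for each

$$(i,u,p)\in[v]\times\{0,1\}^{tb}\times[16].$$

It has three groups of columns, whose entries in row $(i,u,p)$ are as follows.

- The $k'+w$ *selector columns* hold the string $x_i$.
- The *parity column* $(h,g,\tau)\in[t]\times\{0,1\}^b\times\{0,1\}$ holds 1 exactly when $\langle g,u_h\rangle\equiv\tau\pmod 2$.
- The *data column* $j\in[w]$ holds 1 exactly when $p\le y(j,i,u)$.

By (3), there are at most $k'+3w\le d$ columns and $n_0=16vm\le L/\epsilon^2\le n$ rows. Padding gives the database $\mathcal D_y$.

**Itemsets compute Hadamard coefficients.** Define $U:\mathbb R^N\to\mathbb R^N$ by

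$$(Uy)(j,i,a)=\frac1{\sqrt m}\sum_{u\in\{0,1\}^{tb}}(-1)^{\langle a,u\rangle}\,y(j,i,u),\qquad a\in\{0,1\}^{tb}.$$

This map applies the normalized Hadamard matrix to each block $(j,i)$, so it is orthogonal.

Fix $j\in[w]$, $a=(a_1,\dots,a_t)$, and $I\subseteq[v]$. For $\sigma\in\{0,1\}^t$, let $T(\sigma)$ consist of $T_I$, the $t$ parity columns $(h,a_h,\sigma_h)$, and data column $j$. It has $k'+t+1=k$ items. The number of table rows containing it is

$$\#_{T(\sigma)}(y)=\sum_{i\in I}\ \sum_{u:\ \langle a_h,u_h\rangle\equiv\sigma_h\text{ for all }h}y(j,i,u).$$

Each $u$ occurs for exactly one $\sigma$, and that $\sigma$ satisfies $\sigma_1+\dots+\sigma_t\equiv\langle a,u\rangle \pmod 2$. Therefore

$$\sum_{\sigma\in\{0,1\}^t}(-1)^{\sigma_1+\dots+\sigma_t}\,\#_{T(\sigma)}(y)=\sqrt m\,\sum_{i\in I}(Uy)(j,i,a). \tag{4}$$

**Few databases share a summary.** Suppose that one summary is correct for both $\mathcal D_y$ and $\mathcal D_{y'}$, and let $z=y-y'$. The two frequencies of any $k$-itemset differ by at most $2\epsilon$. By (2), its two row counts differ by at most $4\epsilon n_0=64\epsilon vm$. Then (4) and (3) give, for all $j$, $a$, and $I$,

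$$\Big|\sum_{i\in I}(Uz)(j,i,a)\Big|\le\frac{2^t\cdot64\,\epsilon vm}{\sqrt m}\le\frac v2 .$$

Take $I$ to be first the set of $i$ where $(Uz)(j,i,a)$ is positive, and then the set where it is negative. This shows that $\sum_i|(Uz)(j,i,a)|\le v$. Summing over the $wm$ pairs $(j,a)$ gives

$$\|Uz\|_1\le N.$$

Holding $y'$ fixed and applying Lemma 8, we see that each summary is correct for at most $(3e)^N$ of the $17^N$ vectors $y$. By (1),

$$2^{|\mathcal S|}\ge\left(\frac{17}{3e}\right)^N\ge2^N.$$

Hence $|\mathcal S|\ge N=\Omega(kd\log(d/k)/\epsilon^2)$. ∎

### 4.2 The For-Each Case: Proof of Theorem 6

We use the standard median reduction, as LMTU do.

*Proof of Theorem 6.* Store $R$ independent summaries, with $R$ odd, and answer each query with the median of the $R$ answers. By Hoeffding's inequality, the median has error greater than $\epsilon$ on a fixed itemset with probability at most $\exp(-2R(\frac12-\delta)^2)$. For a suitable $R=O(\log\binom dk)=O(L)$, this is at most $\frac12\binom dk^{-1}$.

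By a union bound, we obtain a For-All estimator sketch of size $R|\mathcal S|$ with failure probability at most $1/2$. Theorem 5 gives $R|\mathcal S|=\Omega(dL/\epsilon^2)$, so $|\mathcal S|=\Omega(d/\epsilon^2)$. ∎

## 5 Conclusion

The optimality of row sampling for itemset frequency estimation follows from an explicit family of databases, the identity (4), and the volume of the $\ell_1$ ball. The resulting bound is tight up to a constant factor throughout the range treated by LMTU.

As in their theorem, the constant depends on $c$. In our proof, one cause is that a product of $t$ parities is expanded into $2^t$ itemsets. The argument therefore does not determine the optimal sketch size when $k$ grows and $1/\epsilon$ is superpolynomial in $d$.

## A The Side Conditions in Theorem 5

Some upper bound on $\epsilon$ is necessary. For $\epsilon\ge1/2$, the constant answer $1/2$ is always correct.

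The ratio $k/d$ must also stay bounded away from 1. Suppose that $\epsilon$ is constant and $1\le g=d-k=o(d)$, so that $L=\Theta(g)$. Row sampling uses $O(\log\binom dg)=O(g\log(ed/g))$ rows. A sampled row with more than $g$ zeros contains no $k$-itemset, so it can be replaced by a flag. Any other row is determined by its set of zeros, which takes $O(g\log(ed/g))$ bits. The resulting sketch has size

$$O\big(g^2\log^2(ed/g)\big)=o(dg)=o(dL).$$

Thus neither Theorem 5 nor the bound of LMTU extends to $k=(1-o(1))d$.
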